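\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\PO}{\Pi_{\rm O}}
\newcommand{\Peq}{\Pi_{\rm eq}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}

\title{Dynamical Screening of Relativistic Plasma\\
in a Magnetic Field of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ordinary mode of a collisionless plasma of massless fermions in a uniform magnetic field $B$, keeping all Landau levels.
We show that the one-loop self-energy at vanishing frequency equals an explicit positive function, up to an error that we bound uniformly in the field, the temperature, and the density.
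This determines the screening scale at every field strength.
In weak fields the screening wavenumber is proportional to $B^{1/3}$ and is parametrically larger than the anomalous screening mass obtained from chiral kinetic theory.
We also derive the complete $B^2$ term of the self-energy in closed form for all frequencies and wavenumbers, which corrects the kinetic result, and we prove that no screening mass appears at any order of the expansion in $B$.
Consequences for neutron stars are discussed.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Magnetized plasmas of nearly massless fermions occur in neutron stars, in heavy-ion collisions, and in the early Universe \cite{Kamada}.
In these systems an electric field parallel to the magnetic field produces chiral charge through the anomaly, and the chiral charge in turn drives a current \cite{SonSpivak}.
The simplest wave that feels this feedback is the ordinary mode (O-mode), which travels across the magnetic field and is polarized along it.

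Hanai \cite{Hanai} (see also Ref.~\cite{HanaiThesis}) analyzed this mode in the collisionless regime.
Using chiral kinetic theory \cite{SonYamamoto,StephanovYin}, he found a quantum term of order $B^2$ in the photon self-energy that tends to a constant $m_{\rm a}^2$ at low frequency, and he named the effect anomalous dynamical screening.
He found a gap in the lowest Landau level (LLL) approximation as well, and left intermediate fields as an open problem.
The mechanism has since been extended to massive fermions by combining the axial Ward identity with a constitutive relation for the current \cite{HMUY}.

Several related results are known.
The one-loop polarization tensor in an arbitrary field can be written as a double sum over Landau levels or as a proper-time integral \cite{PRS,Alexandre,WangShovkovy}, and the sum has been evaluated numerically \cite{FHU}.
Its LLL limit is well understood \cite{HattoriItakura,GaoMoLin}, and so is the plasma frequency with many occupied levels \cite{Long}.
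Terms of order $B^2$ have been studied in hard-thermal-loop approximations \cite{Karmakar} and, for propagation along the field, in second-order chiral kinetic theory \cite{Gorbar}.
In classical plasmas and metals, cyclotron motion is known to change the low-frequency response \cite{Stix,AzbelKaner}, and the effect of the anomaly on the skin depth of Weyl metals is discussed in Refs.~\cite{Sukhachov,Matus}.

In this paper we determine the screening of the O-mode at one loop, which is the field-theoretic form of the collisionless approximation.
There are three results.
First, we obtain the full $B^2$ term of the self-energy in closed form for any frequency, wavenumber, temperature, and chemical potential, Eq.~(\ref{eq:closed}).
It confirms the classical term of Ref.~\cite{Hanai} and replaces the quantum term.
Second, we show that there is no screening mass at any order in $B$.
Third, we show that the mode is nevertheless screened in every nonzero field, by a term that is not analytic in $B$.
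We give this term explicitly, with an error bound that holds uniformly from arbitrarily weak fields to the LLL regime, Eqs.~(\ref{eq:D}) and (\ref{eq:main}).
This solves the intermediate-field screening problem at one loop.
To our knowledge the closed form, the all-order statement, and the uniform bounds are new.

Section~\ref{sec:mode} fixes the notation and recalls the kinetic result.
The three results are derived in Sect.~\ref{sec:screening} and applied to neutron stars in Sect.~\ref{sec:NS}.
We conclude in Sect.~\ref{sec:conclusion}.
The appendices contain the integrals and the proofs of the bounds.

We use Heaviside--Lorentz units with $\hbar=c=k_{\rm B}=1$.
The notation $x\lesssim y$ means $x\le Cy$ with a numerical constant $C$ that depends on no parameter, and $x\asymp y$ means $x\lesssim y\lesssim x$.

\section{Ordinary mode in a background magnetic field}
\label{sec:mode}
We consider one massless Dirac fermion of charge $e>0$ at temperature $T$ and chemical potential $\mu$, with no chirality imbalance.
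The field $B_{\rm ex}$ points along the $z$-axis.
We write
\begin{align}
    b\equiv|eB_{\rm ex}|\,,\qquad \Lambda\equiv\max(|\mu|,T,\sqrt b)\,,
\end{align}
and renormalize the charge at the scale $\Lambda$.
The O-mode is the fluctuation $\delta A_z\propto\e^{-\im(\omega t-kx)}$ with $k\ge0$.
It is the only component that is odd under $z\to-z$, so it decouples from the others.
With the retarded self-energy defined by $e\,\delta j_z=-\PO\,\delta A_z$, its dispersion relation is $\omega^2=k^2+\PO(\omega,k)$.

The weak-field result of Ref.~\cite{Hanai} is
\begin{align}
\label{eq:CKT}
    \PO^{\rm CKT}=m_{\rm D}^2F(\xi)+\frac{e^2b^2}{\pi^2k^2}I(\xi)+m_{\rm a}^2G(\xi)\,,
    \qquad m_{\rm a}^2\equiv\frac{e^2b^2}{4\pi^4\chi}\,.
\end{align}
Here $\xi\equiv\omega/k$, $\chi$ is the number susceptibility, $m_{\rm D}^2=3\omega_{\rm p}^2=e^2(\mu^2/\pi^2+T^2/3)$, and
\begin{align}
    L(\xi)&=\frac\xi2\ln\frac{\xi+1}{\xi-1}\,,\qquad
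    F=\frac{\xi^2+(1-\xi^2)L}{2}\,,\qquad G=(1-\xi^2)(1-L)\,,\\
\label{eq:I}
    I(\xi)&=\frac\xi4\int_{-1}^1\dif v\left[\frac{v(1-v^2)}{(\xi-v)^4}-\frac{3(1-v^2)^2}{4(\xi-v)^5}\right]
    =\frac18\left[L+\frac{\xi^2}{1-\xi^2}+\frac{2\xi^2}{3(1-\xi^2)^2}\right].
\end{align}
The last equality follows by integrating by parts.
The screening in Eq.~(\ref{eq:CKT}) comes from $G(0)=1$.

We must distinguish two static quantities.
The self-energy at zero Matsubara frequency, $\Peq(k)$, describes full equilibrium.
The limit
\begin{align}
    \PO(0^+,k)\equiv\lim_{\nu\to0^+}\PO(\im\nu,k)
\end{align}
describes a field that is switched on slowly in the absence of collisions.
These are the isothermal and isolated responses of Kubo \cite{Kubo}.
Dynamical screening is a property of the second.

\section{Screening in relativistic collisionless plasma}
\label{sec:screening}
We begin with representations of the self-energy that are valid at any field.
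We then expand them in $b$, and finally take the zero-frequency limit at fixed $b$.

\subsection{Photon self-energy with all Landau levels}
The formulae of this subsection are forms of the known one-loop result \cite{PRS,Alexandre,WangShovkovy,FHU}.
We derive them in the shape needed later.

The Euclidean effective action is $-\frac12{\rm Tr}\ln\Delta$, where $\Delta=-D^2-\frac e2\sigma_{\alpha\beta}F_{\alpha\beta}$ is the squared Dirac operator.
In the background field its eigenvalues are $(p_4+\im\mu)^2+p^2+a_n$.
Here $p_4$ is a fermionic Matsubara frequency, $p\equiv p_z$, and $a_n\equiv2nb$.
Level $n$ has $2g_n\,b/(2\pi)$ states per unit area, with $g_n=2-\delta_{n0}$.
A fluctuation $a=\delta A_z$ changes $\Delta$ by
\begin{align}
    -e\,(2p\,a+\sigma_{4z}\partial_4a+\sigma_{xz}\partial_xa)+e^2a^2\,.
\end{align}
The first two vertices conserve the spin along $z$, and the third flips it.
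Their cross terms vanish after the spin trace and the $p$ integration.

The probability that $\e^{\im kx}$ takes oscillator state $n$ to $n'\ge n$ is
\begin{align}
    h_{nn'}=h_{n'n}=\frac{n!}{n'!}\,u^{n'-n}\e^{-u}\big[\mathcal L_n^{n'-n}(u)\big]^2\,,\qquad u\equiv\frac{k^2}{2b}\,,
\end{align}
where $\mathcal L$ is a Laguerre polynomial.
Quantities with a negative index are zero.
The spin-conserving and spin-flip weights are
\begin{align}
    P_{nn'}=h_{nn'}+h_{n-1,n'-1}\,,\qquad \bar P_{nn'}=h_{n-1,n'}+h_{n,n'-1}\,,
\end{align}
and each of them sums over $n'$ to $g_n$.
For a bosonic Matsubara frequency $\nu$, put $X=(p_4+\nu+\im\mu)^2$, $X'=(p_4+\im\mu)^2$, $E=\sqrt{p^2+a_n}$, and $E'=\sqrt{p^2+a_{n'}}$.
Expanding the action to second order gives $\PO(\im\nu,k)=T\sum_{p_4}\cK$ with
\begin{align}
\label{eq:K0}
    \cK&=\frac{e^2b}{2\pi}\sum_{n,n'}\int\frac{\dif p}{2\pi}
    \left[\frac{(4p^2+\nu^2)P_{nn'}+k^2\bar P_{nn'}}{(X+E^2)(X'+E'^2)}
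    -\frac{P_{nn'}}{X+E^2}-\frac{P_{nn'}}{X'+E'^2}\right]\\
\label{eq:KL}
    &=\frac{e^2b}{4\pi}\sum_{n,n'}
    \frac{[\nu^2-(M_n-M'_{n'})^2]P_{nn'}+k^2\bar P_{nn'}}{M_nM'_{n'}(M_n+M'_{n'})}\,.
\end{align}
The roots $M_n=\sqrt{X+a_n}$ and $M'_{n'}=\sqrt{X'+a_{n'}}$ have positive real parts.
Pauli--Villars regulators are understood.
They leave only a counterterm linear in $k^2$ and $\nu^2$ that does not depend on the medium or the field.
At $\nu=0$ it amounts to restricting $|p_4|<p_{\max}$ and subtracting $(e^2k^2/6\pi^2)\ln(2p_{\max}/\Lambda)$.
Since $P_{nn'}$ is diagonal at $k=0$, Eq.~(\ref{eq:KL}) gives $\Peq(0)=0$.

The sums over levels are performed with the standard generating function (see, e.g., Ref.~\cite{HMUY})
\begin{align}
\label{eq:gen}
    \sum_{n,n'}t^nt'^{n'}h_{nn'}=\frac1{1-tt'}\exp\left[-u\frac{(1-t)(1-t')}{1-tt'}\right].
\end{align}
We introduce proper times $s_1,s_2$ for the two denominators and put $s=s_1+s_2$.
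Then
\begin{align}
\label{eq:Ks}
    \cK&=2e^2\int_0^\infty\frac{\dif s_1\dif s_2}{(4\pi s)^{3/2}}\,
    \e^{-s_1X-s_2X'-k^2\tau_b}\frac{bs}{\sinh bs}
    \left[\Big(\frac2s+\nu^2\Big)\cosh bs+k^2\cosh b(s_1-s_2)\right]\nonumber\\
    &\quad-2e^2\int_0^\infty\frac{\dif s}{(4\pi s)^{3/2}}\,bs\coth bs\,\big(\e^{-sX}+\e^{-sX'}\big)\,,\\
\label{eq:tau}
    \tau_b&\equiv\frac1{b\coth bs_1+b\coth bs_2}=\frac{\cosh bs-\cosh b(s_1-s_2)}{2b\sinh bs}\,.
\end{align}
The two terms are combined at fixed $s$.
The integral converges for $\re X,\re X'>0$ and is continued analytically to other values.

\subsection{Self-energy at second order in the magnetic field}
\label{sec:second}
Let $\Pi^{(2r)}$ be the term of order $b^{2r}$ in perturbation theory in the background field, and let $T>0$.
We use the abbreviations
\begin{gather}
    M=\sqrt X\,,\quad M'=\sqrt{X'}\,,\quad S=M+M'\,,\quad R=S^2+k^2\,,\quad Q^2=\nu^2+k^2\,,\\
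    H(S)=\frac1{k^3}\arctan\frac kS-\frac S{k^2R}-\frac{2S}{3R^2}\,.
\end{gather}
Take $\nu=2\pi Tl>0$, and let $w$ run over the numbers $(2j+1)\pi T\pm\im\mu$ with $j\ge0$.
The fermion frequencies fall into two classes.
For the \emph{outer} ones, $p_4>0$ or $p_4<-\nu$, we have $\{M,M'\}=\{w,w+\nu\}$, and each $w$ occurs once.
For the $l$ \emph{inner} ones, $-\nu<p_4<0$, we have $S=\nu$, and $M$ and $M'$ together run once through the $w$ with $j<l$.

Write the $b^2$ term of $\cK$ as $e^2b^2\cF/(4\pi)$.
The integrals in Appendix~\ref{app:integrals} give
\begin{align}
\label{eq:Fout}
    \cF_{\rm out}&=\frac{\nu}{3Q^2}\left[\frac1{(w+\nu)^2}-\frac1{w^2}\right]
    +\frac{4\nu^2}{3Q^4}\left[\frac1{w+\nu}+\frac1w-\frac{4S}R\right]+H(S)-\frac{8k^2S}{3R^3}\,,\\
\label{eq:Fin}
    \cF_{\rm in}&=\frac{\nu}{3Q^2}\left[\frac1{M^2}+\frac1{M'^2}\right]
    +\frac{4\nu^2}{3Q^4}\left[\frac1M+\frac1{M'}\right]+H(\nu)\,.
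\end{align}
In the frequency sum the double poles cancel between the two classes, and the simple poles add up to $2/w$ for each $w$.
Hence, with $S=2w+\nu$,
\begin{align}
\label{eq:series}
    \Pi^{(2)}=\frac{e^2b^2}{4\pi}\left\{\frac{\nu H(\nu)}{2\pi}
    +T\sum_w\left[\frac{8\nu^2}{3Q^4}\Big(\frac1w-\frac{2S}R\Big)+H(S)-\frac{8k^2S}{3R^3}\right]\right\}.
\end{align}
This function is analytic for $\re\nu>0$ and bounded as $\nu\to\infty$ there.
It is therefore the retarded continuation \cite{BaymMermin}, and we may set $\nu=-\im\omega$.
Comparison with Eq.~(\ref{eq:I}) gives $\nu H(\nu)=8I(\xi)/k^2$.

To perform the sum, we decompose it with $q=\pm\im k$:
\begin{gather}
    \frac{2S}R=\sum_q\frac1{S+q}\,,\\
    H(S)-\frac{8k^2S}{3R^3}=\sum_q\left[-\frac{\ln(S+q)}{2q^3}+\frac1{2q^2(S+q)}+\frac1{3q(S+q)^2}+\frac1{3(S+q)^3}\right].
\end{gather}
The sums over $j$ are then the defining series of $\ln\Gamma$ and of $\psi=(\ln\Gamma)'$ and its derivatives.
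Our first result is
\begin{align}
\label{eq:closed}
    \Pi^{(2)}(\omega,k)=\frac{e^2b^2}{\pi^2k^2}\Bigg\{I(\xi)
    &-\frac{\xi^2}{6(1-\xi^2)^2}\sum_{z_0,\delta}\big[\psi(z)-\psi(z_0)\big]\nonumber\\
    &-\frac1{96}\sum_{z_0,\delta}\left[\frac{3\ln\Gamma(z)}\delta-3\psi(z)+2\delta\,\psi'(z)-\delta^2\psi''(z)\right]\Bigg\}\,,
\end{align}
where the sums run over the four choices of signs in
\begin{align}
    z_0=\frac12\pm\frac{\im\mu}{2\pi T}\,,\qquad \delta=\pm\frac{\im k}{4\pi T}\,,\qquad
    z=z_0+\delta-\frac{\im\omega}{4\pi T}\,.
\end{align}
No hierarchy among $\omega$, $k$, $T$, and $\mu$ has been assumed, and no infrared regulator is needed.

To compare with kinetic theory, we expand Eq.~(\ref{eq:closed}) for $|\omega|,k\ll\Lambda$ at fixed $\xi\ne\pm1$.
The second line is $\cO(e^2b^2k^2/\Lambda^4)$.
In the first line we use $\sum_{z_0}\psi'(z_0)=\pi^2/\cosh^2(\mu/2T)$, and we find
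\begin{gather}
\label{eq:soft}
    \Pi^{(2)}=\frac{e^2b^2}{\pi^2k^2}I(\xi)
    +\frac{\im\,e^2b^2}{12\pi kT\cosh^2(\mu/2T)}\frac{\xi^3}{(1-\xi^2)^2}
    +\tilde m^2\,\tilde G(\xi)+\cO\Big(\frac{e^2b^2k}{\Lambda^3}\Big)\,,\\
\label{eq:Gtilde}
    \tilde G(\xi)=\frac{\xi^2(1+\xi^2)}{3(1-\xi^2)^2}\,,\qquad
    \tilde m^2=\frac{e^2b^2}{16\pi^4T^2}\re\psi''\Big(\frac12+\frac{\im\mu}{2\pi T}\Big)\,.
\end{gather}
The classical term agrees with Eq.~(\ref{eq:CKT}).
In degenerate matter the second term is exponentially small and $\tilde m^2\to e^2b^2/(4\pi^2\mu^2)=m_{\rm a}^2$.
The correction to Eq.~(\ref{eq:CKT}) is then the replacement of $G$ by $\tilde G$.
For $\xi\gg1$ we have $\tilde G\simeq\frac13+\xi^{-2}$ and $G\simeq\frac13-\frac2{15}\xi^{-2}$, so the anomalous shift $m_{\rm a}^2/3$ of the squared plasma frequency is confirmed.
In the opposite limit $\tilde G(0)=0$, whereas $G(0)=1$.
In a hot plasma even the coefficient changes, since $\tilde m^2=-\frac76\zeta(3)m_{\rm a}^2$ at $\mu=0$.

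The difference has a simple origin.
The function $G$ describes the current induced by an oscillating magnetic field at constant chiral chemical potential \cite{SonYamamoto}.
In Eq.~(\ref{eq:CKT}) it is used with the roles of the two exchanged.
Moreover, $m_{\rm a}^2$ is of second order in $\hbar$, and a first-order kinetic theory does not contain all terms of that order.

As $T\to0$, the sum in Eq.~(\ref{eq:series}) becomes an elementary integral.
With $\xi_\pm=(\omega\pm2\mu)/k$,
\begin{align}
\label{eq:T0}
    \Pi^{(2)}=\frac{e^2b^2}{\pi^2k^2}\Bigg\{I(\xi)+\frac1{16}\sum_\pm\bigg[&1-L(\xi_\pm)-\frac1{3(1-\xi_\pm^2)}-\frac2{3(1-\xi_\pm^2)^2}\nonumber\\
    &-\frac{8\xi^2}{3(1-\xi^2)^2}\ln\frac{(\omega\pm2\mu)^2-k^2}{4\mu^2}\bigg]\Bigg\}\,.
\end{align}
The square bracket is real for $|\omega|+k<2|\mu|$.
In this region the Landau damping at order $b^2$ is exactly classical.

Equation~(\ref{eq:series}) can be checked against thermodynamics.
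A static, slowly varying $\delta A_z$ adds a small transverse component to the magnetic field.
Hence $\Peq\simeq-e^2k^2b^{-1}\partial_b\mathcal P$, where the pressure is
\begin{align}
    \mathcal P=-2T\sum_w\int_0^\infty\frac{\dif s}{s(4\pi s)^{3/2}}\,bs\coth bs\;\e^{-sw^2}\,.
\end{align}
The $b^4$ term of $\mathcal P$ is $b^4T\sum_w(240\pi w^5)^{-1}$.
At $\nu=0$ the summand of Eq.~(\ref{eq:series}) is $-k^2/(15w^5)+\cO(k^4)$, in agreement.

\subsection{Static limit of the weak magnetic field expansion}
\label{sec:allorders}
We now ask whether a screening mass appears at a higher order $b^{2r}$, $r\ge1$.
We fix $T>0$ and $k>0$, and put $\tau=s_1s_2/s$.

By Eq.~(\ref{eq:tau}), each Taylor coefficient of $1/\tau_b-1/\tau$ is a multiple of some $s_1^{2i-1}+s_2^{2i-1}$, and so is divisible by $s$.
Thus every correction to $\tau_b$ contains a factor $s$, as does every correction to $bs\coth bs$.
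This factor cancels the $2/s$ in Eq.~(\ref{eq:Ks}).
The integrand at order $b^{2r}$ is therefore a polynomial in $s_1$, $s_2$, and $\tau$ times the integrand of
\begin{align}
\label{eq:bubble}
    \mathcal B\equiv\int_0^\infty\frac{\dif s_1\dif s_2}{(4\pi s)^{3/2}}\,\e^{-s_1X-s_2X'-k^2\tau}
    =\int\dif^3\boldsymbol x\,\e^{\im kx}\frac{\e^{-S|\boldsymbol x|}}{(4\pi|\boldsymbol x|)^2}
    =\frac1{4\pi k}\arctan\frac kS\,.
\end{align}
It follows that the $b^{2r}$ term $\cK^{(2r)}$ is a finite combination of derivatives of $\mathcal B$ with respect to $X$, $X'$, and $k^2$, plus a multiple of $M^{1-4r}+M'^{\,1-4r}$.
The coefficients are polynomials in $\nu^2$ and $k^2$.

The sum over outer frequencies is analytic at $\nu=0$, where it equals $\Peq^{(2r)}(k)$.
For inner frequencies $M'=\nu-M$.
Then $\cK^{(2r)}$ is a rational function of $M$ that is bounded at infinity and has poles only at $M=0$ and $M'=0$:
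\begin{align}
    \cK^{(2r)}=c_0(\nu)+\sum_{i\ge1}c_i(\nu)\big(M^{-i}+M'^{\,-i}\big)\,.
\end{align}
The essential point is that the finitely many $c_i$ are regular at $\nu=0$.
For $|M|+|M'|<k$, the function $\arctan(k/S)-\pi/2$ is an odd power series in $S$, so
\begin{align}
    \mathcal B=\frac1{8k}+M\beta(X,X')+M'\beta(X',X)
\end{align}
with $\beta$ analytic at the origin.
Only derivatives of the second term have a pole at $M=0$.
They are powers of $M$ times analytic functions of $M^2$ and $(\nu-M)^2$, so their Laurent coefficients are analytic in $\nu$.
The constant $c_0$ comes from the $k^2$ derivatives of $\mathcal B$ at $S=\nu$ and is analytic too.
The inner sum thus continues to
\begin{align}
    \frac\nu{2\pi}c_0(\nu)+\sum_{i\ge1}c_i(\nu)\,T\sum_w\left[\frac1{w^i}-\frac1{(w+\nu)^i}\right],
\end{align}
which vanishes as $\nu\to0$.
At $\nu=0$ the kernel $\cK^{(2r)}$ is analytic in $k^2$ near zero, and it vanishes at $k=0$ by Eq.~(\ref{eq:KL}).
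We arrive at the second result,
\begin{align}
\label{eq:nomass}
    \lim_{\omega\to0}\Pi^{(2r)}(\omega,k)=\Peq^{(2r)}(k)=\cO(k^2)\qquad\text{for every }r\ge1\,.
\end{align}
The same statement for $r=0$ is the familiar absence of magnetic screening at zero field.
No term of the weak-field series contains a screening mass.

\subsection{Screening at arbitrary magnetic field}
\label{sec:arbitrary}
We now take $\omega\to0$ at fixed $b>0$.
Let $N_E=\sum_\pm[\e^{(E\mp\mu)/T}+1]^{-1}$.
The weights in Eq.~(\ref{eq:K0}) are symmetric in $n$ and $n'$, so we need only the symmetric part of the frequency sum,
\begin{align}
    T\sum_{p_4}\frac1{(X+E^2)(X'+E'^2)}\to\frac1{4EE'}
    \left[\frac{(2-N_E-N_{E'})(E+E')}{\nu^2+(E+E')^2}+\frac{(N_E-N_{E'})(E-E')}{\nu^2+(E-E')^2}\right].
\end{align}
For $\nu=0$ and $E=E'$ the last fraction is $\partial_EN_E$.
Subtracting the value at $\nu=0$ and continuing, we obtain
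\begin{align}
\label{eq:spectral}
    \PO(\omega,k)=\Peq(k)+\frac{e^2b}{4\pi^2}\sum_{n,n'}\int\dif p\,\bigg[
    &W_{nn'}\frac{N_E-N_{E'}}{E'-E}\frac{\omega^2}{\omega^2-(E-E')^2}\nonumber\\
    &+(P_{nn'}-W_{nn'})\frac{2-N_E-N_{E'}}{E+E'}\frac{\omega^2}{\omega^2-(E+E')^2}\bigg]\,,
\end{align}
where
\begin{align}
    W_{nn'}=\frac{[4p^2-(E-E')^2]P_{nn'}+k^2\bar P_{nn'}}{4EE'}\,.
\end{align}
This is the Lehmann representation.
The weights $W$ and $P-W$ are the squared current matrix elements for scattering and for pair creation.

The pair term vanishes for $n=n'=0$, and otherwise $E+E'\ge\sqrt{2b}$.
After renormalization it is therefore $\cO(\omega^2)$.
For $\omega=\im\nu\to0$, the scattering terms with $n\ne n'$ vanish by dominated convergence.
Those with $n=n'$ do not depend on $\omega$ and survive.
Hence
\begin{gather}
\label{eq:exactstatic}
    \PO(0^+,k)=\cD(k)+\cD_{\rm spin}(k)+\Peq(k)\,,\\
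    \cD=\frac{e^2b}{4\pi^2}\sum_nP_{nn}\int\dif p\,\frac{p^2}{E^2}(-\partial_EN_E)\,,\qquad
    \cD_{\rm spin}=\frac{e^2bk^2}{16\pi^2}\sum_{n\ge1}\bar P_{nn}\int\dif p\,\frac{-\partial_EN_E}{E^2}\,.
\end{gather}

Since $N_0=1$, the weight $-\partial_\epsilon N_\epsilon$ is a probability density on $\epsilon>0$.
We denote its averages by $\langle\cdots\rangle$.
In particular, $\langle\epsilon\rangle=2T\ln[2\cosh(\mu/2T)]$ and $\langle\epsilon^2\rangle=\mu^2+\pi^2T^2/3$.
Because $N_E=\langle\theta(\epsilon-E)\rangle$, each term of Eq.~(\ref{eq:exactstatic}) is the average of its value at zero temperature and Fermi energy $\epsilon$.
This device is due to Maldague \cite{Maldague}.
For the first term it gives
\begin{align}
\label{eq:D}
    \cD(k)=\frac{e^2b}{2\pi^2}\langle\Sigma(\epsilon)\rangle\,,\qquad
    \Sigma(\epsilon)=\e^{-u}\sum_{0\le n<\epsilon^2/2b}\big[\mathcal L_n(u)^2+\mathcal L_{n-1}(u)^2\big]\sqrt{1-\frac{2nb}{\epsilon^2}}\,.
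\end{align}
At $T=0$ this is a finite sum of nonnegative terms.
The $n=0$ term is $(e^2b/2\pi^2)\e^{-k^2/2b}$ at any $T$ and $\mu$, and it is the known anomalous response of the LLL \cite{HattoriItakura,GaoMoLin}.

The other two terms of Eq.~(\ref{eq:exactstatic}) vanish at $k=0$, but they are not obviously small.
They contain de Haas--van Alphen oscillations, and at $T=0$ each diverges when a Landau level touches the Fermi energy.
In Appendix~\ref{app:remainder} we show that these divergences cancel and we bound what remains.
The size of $\cD$ is determined in Appendix~\ref{app:D}.
Together they give our main result: for all $b>0$, $T\ge0$, $\mu$, $0\le k\le\Lambda$, and $e\le1$,
\begin{align}
\label{eq:main}
    \big|\PO(0^+,k)-\cD(k)\big|\lesssim e\,\big[k^2+\cD(k)\big]\,,\qquad
    \cD(k)\asymp\frac{e^2b\,\Lambda^2}{b+k\Lambda}\,.
\end{align}
At weak coupling the zero-frequency propagator is therefore $1/[k^2+\cD(k)]$, with a relative error $\cO(e)$ that is uniform in the field, the temperature, and the density.

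\subsection{Screening mass and screening wavenumber}
\label{sec:scales}
At $k=0$, Eq.~(\ref{eq:exactstatic}) gives exactly $m_{\rm O}^2\equiv\PO(0^+,0)=\cD(0)$.
This is the Drude weight that also fixes the plasma frequency along the field \cite{Long}.
With $y=\epsilon^2/2b$ we have $\Sigma=1+2\sum_{n\ge1}(1-n/y)_+^{1/2}$, where $x_+=\max(x,0)$.
Comparison with the integral gives $1\le\Sigma\le1+4y/3$.
The trapezoidal rule overestimates the integral of a convex function, so also $\Sigma\ge1+2\sum_{n\ge1}(1-n/y)_+\ge y$.
Averaging over $\epsilon$, we obtain
\begin{align}
\label{eq:massbounds}
    \max\Big(\frac34\omega_{\rm p}^2,\ \frac{e^2b}{2\pi^2}\Big)\le m_{\rm O}^2\le\omega_{\rm p}^2+\frac{e^2b}{2\pi^2}\,.
\end{align}
Both lower bounds are attained at $T=0$ and $\mu^2=2b$, so the constant $3/4$ is optimal.
The LLL alone contributes $b/(2\pi^2)$ to the susceptibility in the field, and hence $m_{\rm a}^2\le e^2b/(2\pi^2)\le m_{\rm O}^2$.
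Equality holds when only the LLL is occupied, which reproduces the strong-field result of Ref.~\cite{Hanai}.
As $b\to0$, however, $m_{\rm a}$ vanishes while $m_{\rm O}$ remains of order $\omega_{\rm p}$.

In weak fields the response is nonlocal, because $\cD$ decreases once $1/k$ is smaller than the Larmor radius $\Lambda/b$.
Appendix~\ref{app:D} gives the asymptotic form
\begin{align}
\label{eq:weak}
    \cD(k)\simeq\frac{e^2b\,T}{2\pi^2k}\ln\Big(2\cosh\frac\mu{2T}\Big)\qquad(b/\Lambda\ll k\ll\Lambda)\,.
\end{align}
This is proportional to $|B_{\rm ex}|$ and cannot appear in a series in $B_{\rm ex}^2$, in accordance with Eq.~(\ref{eq:nomass}).
The limits $b\to0$ and $\omega\to0$ do not commute.
At $T=0$, Eq.~(\ref{eq:weak}) reads $m_{\rm D}^2\omega_{\rm c}/(4k)$ with the cyclotron frequency $\omega_{\rm c}=b/|\mu|$.
This is the low-frequency form of the classical Azbel'--Kaner response \cite{AzbelKaner}.
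The screening in weak fields is thus due to the confinement of the orbits, and the anomalous LLL term dominates only in strong fields.

The screening sets in at the wavenumber $k_{\rm s}$ defined by $k_{\rm s}^2=\PO(0^+,k_{\rm s})$.
For small $e$, Eq.~(\ref{eq:main}) shows that there is a solution in $(0,\Lambda)$, and that every such solution obeys $k_{\rm s}^2=\cD(k_{\rm s})[1+\cO(e)]$.
Therefore, at every field strength,
\begin{align}
\label{eq:ks}
    k_{\rm s}\asymp\min\big\{(e^2b\Lambda)^{1/3},\ e\Lambda\big\}\,.
\end{align}
With $\Lambda_0=\max(|\mu|,T)$ and $\alpha=e^2/(4\pi)$, the three regimes are
\begin{align}
\label{eq:regimes}
    k_{\rm s}\simeq
    \begin{cases}
        \big(\alpha b\langle\epsilon\rangle/\pi\big)^{1/3} & (b\ll e\Lambda_0^2)\,,\\[2pt]
        m_{\rm O}\asymp\omega_{\rm p} & (e\Lambda_0^2\ll b\lesssim\Lambda_0^2)\,,\\[2pt]
        (2\alpha b/\pi)^{1/2} & (b\gg\Lambda_0^2)\,.
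    \end{cases}
\end{align}
Equation~(\ref{eq:D}) describes the crossovers between them.

\section{Implications for neutron stars}
\label{sec:NS}
We apply the results to degenerate electrons with $\mu\gg T,m_{\rm e}$.
The zero-frequency formula is relevant for frequencies that lie well above the collision rate and well below $\omega_{\rm c}$.
It also requires $|k_z|\ll\omega$, since a nonzero $k_z$ lifts the degeneracy of the $n=n'$ transitions.
Below the collision rate the response relaxes to $\Peq$, which vanishes at $k=0$.
The screening found here is therefore not a Meissner effect, and it does not by itself call for a change of collisional magnetohydrodynamics.

\subsection{Screening length}
For $\mu=100$~MeV and $B_{\rm ex}=10^{14}$~G we have $b\simeq0.59~{\rm MeV}^2$ and $\omega_{\rm c}\simeq6$~keV.
The first line of Eq.~(\ref{eq:regimes}) applies and gives
\begin{align}
    \frac1{k_{\rm s}}\simeq4\times10^{-13}~{\rm m}\,
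    \Big(\frac{B_{\rm ex}}{10^{14}~{\rm G}}\Big)^{-1/3}\Big(\frac\mu{100~{\rm MeV}}\Big)^{-1/3}\,.
\end{align}
The extrapolation of Eq.~(\ref{eq:CKT}) to zero frequency made in Ref.~\cite{Hanai} gives $1/m_{\rm a}\simeq7\times10^{-10}$~m for the same parameters.
The screening thus sets in at a distance that is three orders of magnitude shorter, and this distance depends much more weakly on the field.

\subsection{Relaxation time}
This subsection is only an order-of-magnitude estimate.
In Ref.~\cite{Hanai} the relaxation time was taken to be proportional to the infrared cutoff of the O-mode propagator at $\omega\sim T$.
Without a field the cutoff is $k_{\rm c}\sim(m_{\rm D}^2T)^{1/3}$.
Extrapolating the LLL cutoff to intermediate fields suggested a shorter relaxation time, and hence a smaller shear viscosity.

The zero-frequency cutoff applies when $T\ll\omega_{\rm c}$.
For $b\lesssim\mu^2$, Eq.~(\ref{eq:ks}) then gives
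\begin{align}
    \frac{k_{\rm s}}{k_{\rm c}}\sim\left[\frac{\min(\omega_{\rm c},m_{\rm D})}T\right]^{1/3}\,,
\end{align}
which is large for $T\ll\min(\omega_{\rm c},m_{\rm D})$.
The same estimate therefore no longer suggests a reduced viscosity.
A quantitative result requires an integration over all directions and polarizations of the exchanged photon, which we have not done.

\section{Conclusion and outlook}
\label{sec:conclusion}
We have determined the dynamical screening of the O-mode in a massless collisionless plasma for any magnetic field.
The $B^2$ term of the self-energy is Eq.~(\ref{eq:closed}).
For soft modes in degenerate matter it replaces the kinetic function $G$ by the rational function in Eq.~(\ref{eq:Gtilde}).
Neither this term nor any higher one produces a screening mass.
The mode is screened instead by transitions within a Landau level, whose contribution (\ref{eq:D}) controls the propagator uniformly in all parameters.

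All statements concern the one-loop self-energy.
For $k\sim e\Lambda$, two-loop corrections to the classical term in Eq.~(\ref{eq:soft}) can be comparable to $\tilde m^2\tilde G$, and they would be needed for a dispersion relation of that accuracy.
We have not evaluated the numerical constants in Eq.~(\ref{eq:main}).
The natural next step is oblique propagation, where the O-mode mixes with the other polarizations.
It would allow the transport coefficients of magnetized electron and quark matter to be computed with the correct screening.

\appendix

\section{Proper-time integrals}
\label{app:integrals}
Here we derive Eqs.~(\ref{eq:Fout}) and (\ref{eq:Fin}).
Let $[g]$ denote $4\pi$ times the proper-time integral (\ref{eq:bubble}) with a factor $g$ inserted, and put $U=MM'$.
The insertions $s_1$, $s_2$, and $\tau$ act on $[1]=k^{-1}\arctan(k/S)$ as $-(2M)^{-1}\partial_M$, $-(2M')^{-1}\partial_{M'}$, and $-\partial_{k^2}$.
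Thus
\begin{gather}
    [s]=\frac S{2UR}\,,\qquad [s_1s_2]=\frac S{2UR^2}\,,\qquad [s_1s_2\tau]=\frac S{UR^3}\,,\\
    [s^2]=\frac{S(S^2-3U)}{4U^3R}+\frac{S^3}{2U^2R^2}\,,\qquad [\tau^2]=\frac{3H(S)}{4k^2}\,.
\end{gather}
To order $b^2$, the factors in Eq.~(\ref{eq:Ks}) are
\begin{gather}
    \tau_b\simeq\tau-\frac{b^2s\tau^2}3\,,\qquad bs\coth bs\simeq1+\frac{b^2s^2}3\,,\\
    \frac{bs\cosh b(s_1-s_2)}{\sinh bs}\simeq1+b^2\Big(\frac{s^2}3-2s_1s_2\Big)\,.
\end{gather}
Using $M^{-3}+M'^{\,-3}=S(S^2-3U)/U^3$, we find
\begin{align}
    \cF&=\frac43[s]+\frac{2Q^2}3[s^2]-4k^2[s_1s_2]+\frac{2k^2Q^2}3[s_1s_2\tau]+\frac{4k^2}3[\tau^2]
    -\frac16\Big(\frac1{M^3}+\frac1{M'^3}\Big)\nonumber\\
    &=H(S)+S\left[\frac2{3UR}+\frac{(Q^2-R)(S^2-3U)}{6U^3R}+\frac{Q^2S^2}{3U^2R^2}-\frac{2k^2}{UR^2}+\frac{2k^2Q^2}{3UR^3}\right].
\end{align}

For outer frequencies $S^2=4U+\nu^2$ and $R=4U+Q^2$.
Partial fractions in $U$ turn the square bracket into
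\begin{align}
    -\frac{\nu^2}{3Q^2U^2}+\frac{4\nu^2}{3Q^4}\Big(\frac1U-\frac4R\Big)-\frac{8k^2}{3R^3}\,.
\end{align}
Equation~(\ref{eq:Fout}) follows from $S/U=w^{-1}+(w+\nu)^{-1}$ and $\nu S/U^2=w^{-2}-(w+\nu)^{-2}$.

For inner frequencies $S=\nu$ and $R=Q^2$, and the bracket equals
\begin{align}
    \frac{\nu^2}{3Q^2U^2}+\frac{2(\nu^2-k^2)}{3Q^4U}\,.
\end{align}
Equation~(\ref{eq:Fin}) follows from $\nu/U=M^{-1}+M'^{\,-1}$ and $\nu^2/U^2=M^{-2}+M'^{\,-2}+2/U$.

\section{Bounds on the screening function}
\label{app:D}
Here we prove the second relation in Eq.~(\ref{eq:main}), and Eq.~(\ref{eq:weak}).
Setting $t,t'=\e^{-bs\pm\im\phi}$ in Eq.~(\ref{eq:gen}) and averaging over $\phi$ gives
\begin{gather}
\label{eq:Z}
    Z(s)\equiv\sum_nP_{nn}\e^{-sa_n}=\coth bs\;\e^{-u\tanh(bs/2)}\,J\Big(\frac u{\sinh bs}\Big)\,,\\
    J(x)=\int_{-\pi}^\pi\frac{\dif\phi}{2\pi}\,\e^{-x(1-\cos\phi)}\,.
\end{gather}
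The function $J$ decreases from $J(0)=1$ and behaves as $(2\pi x)^{-1/2}$ at large $x$.
Hence $J\asymp(1+x)^{-1/2}$.
Differentiating the three factors in Eq.~(\ref{eq:Z}) gives $s\,\partial_s\ln Z\ge-1-k^2s/4$.

We apply $(1-x)\e^{-2x}\le(1-x)_+^{1/2}\le\e^{-x/2}$ with $x=a_n/\epsilon^2$ to the sum $\Sigma$.
The lower bound sums to $Z+\frac12s\,\partial_sZ$ at $s=2/\epsilon^2$.
For $\epsilon\ge k$ it follows that
\begin{align}
    \tfrac14Z(2/\epsilon^2)\le\Sigma(\epsilon)\le Z\big(1/(2\epsilon^2)\big)\,.
\end{align}
If also $\epsilon\ge\sqrt b$, then $bs\le2$ and $k^2s\le2$ at both arguments, and Eq.~(\ref{eq:Z}) yields
\begin{align}
\label{eq:Sigma}
    \Sigma(\epsilon)\asymp\frac{\epsilon^2}{b+k\epsilon}\qquad\big(\epsilon\ge\max(k,\sqrt b)\big)\,.
\end{align}

Now let $k\le\Lambda$.
Since $\Sigma$ increases with $\epsilon$, Eq.~(\ref{eq:Sigma}) gives $\Sigma\lesssim(\Lambda^2+\epsilon^2)/(b+k\Lambda)$ for all $\epsilon$.
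With $\langle\epsilon^2\rangle\lesssim\Lambda^2$, this proves the upper bound on $\cD$.
If $\Lambda=\sqrt b$, the lower bound follows from the $n=0$ term, $\Sigma\ge\e^{-1/2}$.
Otherwise the region $\epsilon\ge\Lambda$ has probability $N_\Lambda\ge1/(1+\e)$, and $\Sigma(\epsilon)\ge\Sigma(\Lambda)$ there.

For Eq.~(\ref{eq:weak}), fix $T$ and $\mu$, and let $k\to0$ and $b/k\to0$.
Equation~(\ref{eq:Z}) gives $kZ(s)\to(\pi s)^{-1/2}$, which is the Laplace transform of $\dif a/(\pi\sqrt a)$.
If the Laplace transforms of positive measures on $[0,\infty)$ converge for all $s>0$, then the integrals of continuous functions with compact support converge to those of the limiting measure \cite{Feller}.
Therefore
\begin{align}
    k\Sigma(\epsilon)\to\int_0^{\epsilon^2}\frac{\dif a}{\pi\sqrt a}\sqrt{1-\frac a{\epsilon^2}}=\frac\epsilon2\,.
\end{align}
The upper bound on $\Sigma$ lets us average this limit over $\epsilon$, which gives Eq.~(\ref{eq:weak}).

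\section{Uniform estimate of the remainder}
\label{app:remainder}
Here we prove the first relation in Eq.~(\ref{eq:main}) by bounding $\mathcal R=\Peq+\cD_{\rm spin}$.
We start with $T=0$ and $\mu>0$, for any $k$.
Then $\Peq=\pi^{-1}\re\int_0^\infty\dif p_4\,\cK$, with $X=X'=w^2$ and $w=p_4+\im\mu$.
Put
\begin{align}
    \rho_0=\max(\mu,\sqrt b)\,,\qquad \rho=\max(\rho_0,k)\,,
\end{align}
and renormalize for the moment at the scale $\rho$.
With $s_{1,2}=s(1\pm v)/2$, Eq.~(\ref{eq:Ks}) becomes
\begin{gather}
\label{eq:kappa}
    \cK=\frac{e^2}{4\pi^{3/2}}\int\frac{\dif s}{\sqrt s}\,\e^{-sw^2}\kappa(s)\,,\\
    \kappa(s)=\int_0^1\dif v\left[2b\coth bs\,\big(\e^{-k^2\tau_b}-1\big)+k^2\frac{bs\cosh bsv}{\sinh bs}\,\e^{-k^2\tau_b}\right].
\end{gather}
The integral runs along the ray $\arg s=-\arg w$, on which $\re(sw^2)=|s||w|p_4$.

For $\re s>0$, Eq.~(\ref{eq:tau}) gives $\re\tau_b\ge0$ and $|\tau_b|\le\gamma/b$, where $\gamma=\coth(b\re s)$.
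Hence
\begin{align}
\label{eq:kappabound}
    |\kappa(s)|\le k^2\big(2\gamma^2+b|s|\gamma\big)\,.
\end{align}
Near the origin $\kappa$ is analytic, with $\kappa(0)=2k^2/3$.
The derivative $\partial_s\tau_b$ depends only on $bs$ and $v$, and it equals $(1-v^2)/4$ at $s=0$.
So there is a number $c\in(0,1]$ such that $|\partial_s\tau_b|\le1/2$ for $|s|\le c/b$.
Since $\tau_b$ is imaginary for imaginary $s$, in this disc
\begin{align}
\label{eq:disc}
    |\kappa(s)|\lesssim k^2\exp\big[\tfrac12k^2(-\re s)_+\big]\,.
\end{align}

We split the $p_4$ integral at $\rho/2$ and at
\begin{align}
    \eta=\begin{cases}
        \min\{\mu/2,\ 5b\ell/(c\mu)\} & (\rho=\mu)\,,\\
        \rho/2 & (\rho>\mu)\,,
    \end{cases}
    \qquad \ell=1+\ln\frac{\mu^2}b\,.
\end{align}
In both cases $\eta\rho_0\ge b/2$.

\paragraph{Region $p_4>\rho/2$.}
On the ray, $\re s\ge|s|/\sqrt5$.
We use Taylor's theorem for $\rho^2|s|\le c$, and Eqs.~(\ref{eq:kappabound}) and (\ref{eq:disc}) for larger $|s|$.
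This gives $|\kappa-2k^2/3|\lesssim k^2\rho^2|s|$, and thus
\begin{align}
    \Big|\cK-\frac{e^2k^2}{6\pi w}\Big|\lesssim\frac{e^2k^2\rho^2}{p_4^3}\,.
\end{align}
The counterterm removes the logarithm, and this region contributes $\cO(e^2k^2)$.

\paragraph{Region $\eta<p_4<\rho/2$.}
This region is empty unless $\rho=\mu$ and $\eta=5b\ell/(c\mu)$.
We deform the part of the ray inside the disc $|s|\le c/b$.
The new path runs along the negative real axis to $-c/b$ and then along the circle, through $-\im c/b$, back to the ray.
Since $k\le\mu$ and $p_4\le\mu/2$, in the third quadrant
\begin{align}
    \re(sw^2)-\tfrac12k^2|\re s|\ge\tfrac14\mu^2|\re s|+2\mu p_4|\operatorname{Im}s|\ge\tfrac12\mu p_4|s|\,.
\end{align}
By Eq.~(\ref{eq:disc}), the negative axis contributes $\cO(e^2k^2/\mu)$ to $\cK$.
On the rest of the arc and on the ray we have $\re(sw^2)\ge\mu p_4|s|$.
On the ray outside the disc, $\gamma\lesssim\mu^2/b$.
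The arc and the ray therefore contribute at most a constant times
\begin{align}
    \frac{e^2k^2}\mu\Big(\frac{\mu^2}b\Big)^{5/2}\e^{-c\mu p_4/2b}\le\frac{e^2k^2}\mu\,,
\end{align}
where we used $p_4>\eta$.
This region also contributes $\cO(e^2k^2)$ to $\mathcal R$.

\paragraph{Region $p_4<\eta$.}
Here we use Eq.~(\ref{eq:KL}), with $M'_n=M_n$.
Put $d_n=|a_n-\mu^2|$ and $y=\rho_0p_4$.
The factorization $M_n^2=[p_4+\im(\mu+\sqrt{a_n})][p_4+\im(\mu-\sqrt{a_n})]$ shows that
\begin{align}
\label{eq:Mbound}
    |M_n|^2\ge\max(d_n,y)\,,
\end{align}
except when $n=0$ and $\mu<\sqrt b$.
All $M_n$ lie in the first quadrant, so $|M_n+M_{n'}|\ge\max(|M_n|,|M_{n'}|)$.
The term $n=n'=0$ vanishes.
We first treat two exceptional sets of terms.

(i) Suppose that $\mu<\sqrt b$ and one index is zero.
The identity $k^2\bar P_{0n}=a_nP_{0n}$ reduces the summand to $2k^2\bar P_{0n}/[M_n(M_0+M_n)^2]$.
Since $|M_n|^2\ge\max(b,y)$ for $n\ge1$, these terms integrate to $\cO(e^2k^2)$.

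(ii) At most one level $n\ge1$ has $d_n<b/2$, and for it $a_n\asymp\mu^2\ge b$.
Its diagonal term is integrated with $\int\dif w\,M_n^{-3}=w/(a_nM_n)$.
Let $v_n=(1-a_n/\mu^2)_+^{1/2}$, and use units of $e^2bk^2\bar P_{nn}/(8\pi^2a_n)$.
If $a_n<\mu^2$, the endpoint $p_4=0$ gives $-1/v_n$, and the share of this level in $\cD_{\rm spin}$ is $1/v_n-v_n$.
If $a_n>\mu^2$, both vanish.
The threshold singularity thus cancels, and the total is
\begin{align}
    \frac{e^2bk^2\bar P_{nn}}{8\pi^2a_n}\left[\re\frac w{M_n}\Big|_{p_4=\eta}-v_n\right].
\end{align}
This extends continuously to $a_n=\mu^2$.
Since $|M_n|^2\ge\eta|w|$ at $p_4=\eta$, we have $|w/M_n|\lesssim\mu/\sqrt b$, so the total is $\cO(e^2k^2)$.
The other levels contribute to $\cD_{\rm spin}$ at most a constant times $e^2k^2b\sum(\mu\sqrt{d_n})^{-1}\lesssim e^2k^2$, where the sum runs over $a_n\le\mu^2-b/2$.

Let $\cK'$ be the sum of the remaining terms.
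By symmetry we may assume $|M_n|\le|M_{n'}|$.
For $n\ne n'$, put $\Delta a=a_{n'}-a_n$.
Then $M_{n'}-M_n=\Delta a/(M_n+M_{n'})$ and $|M_{n'}|^2\ge|\Delta a|/2\ge b$.
The summand of Eq.~(\ref{eq:KL}) is therefore bounded by a constant times
\begin{align}
\label{eq:summand}
    \frac1{|M_n|}\left[\frac{P_{nn'}(\Delta a)^2}{|M_n|^4+b^2+(\Delta a)^2}+\frac{k^2\bar P_{nn'}}{|M_n|^2+b}\right].
\end{align}
The same bound holds for the diagonal terms with $d_n\ge b/2$.

Equation~(\ref{eq:gen}) gives $\sum_{n'}h_{nn'}(n'-n)^2=u^2+(2n+1)u$.
The mean of $(\Delta a)^2$ with the probabilities $P_{nn'}/g_n$ is thus at most
\begin{align}
    k^2(k^2+2a_n+2b)\le k^2(5\rho^2+2d_n)\,.
\end{align}
The first fraction in Eq.~(\ref{eq:summand}) is increasing and concave in $(\Delta a)^2$, so Jensen's inequality applies to the sum over $n'$.
With Eq.~(\ref{eq:Mbound}) we obtain
\begin{align}
    |\cK'|&\lesssim e^2k^2\,b\sum_n\frac1{\sqrt{d_n+y}}\left[\frac{\rho^2}{(d_n+b+k\rho)^2}+\frac1{d_n+y+b}\right]\nonumber\\
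    &\lesssim e^2k^2\left[\frac{\rho^2(1+\sqrt{b/y})}{(b+k\rho)^{3/2}}+\frac1{\sqrt y}\right].
\end{align}
The second line uses $b\sum_nf(d_n)\le2bf(0)+\int_0^\infty f$, valid for a positive decreasing function $f$.
We integrate over $p_4<\eta$, use $\eta\rho_0\ge b/2$, and add the other contributions:
\begin{align}
\label{eq:Rbound}
    |\mathcal R|\lesssim e^2k^2\left[\sqrt{\frac\rho{\rho_0}}+\frac{\eta\rho^2}{(b+k\rho)^{3/2}}\right].
\end{align}

\paragraph{Comparison with $\cD$ and thermal average.}
If $\rho>\mu$, then $b+k\rho\ge\rho^2$, and the last term in the bracket is at most $1/2$.
If $\rho=\mu$, Eq.~(\ref{eq:Sigma}) gives $\cD\asymp e^2b\mu^2/(b+k\mu)$.
The last term of Eq.~(\ref{eq:Rbound}) then contributes at most a constant times
\begin{align}
    \frac{e^2k^2\mu b\ell}{(b+k\mu)^{3/2}}\asymp e\,k\sqrt\cD\;\frac{k\sqrt b\,\ell}{b+k\mu}
    \le e\,k\sqrt\cD\;\frac{\sqrt b\,\ell}\mu\lesssim e\,(k^2+\cD)\,.
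\end{align}
Moving the renormalization scale from $\rho$ to $\Lambda$ adds $(e^2k^2/6\pi^2)\ln(\Lambda/\rho)$.
For every Fermi energy $\epsilon$ we thus have
\begin{align}
    |\mathcal R|\lesssim e\,(k^2+\cD)+e^2k^2\Big[\sqrt{\rho/\rho_0}+\big|\ln(\Lambda/\rho)\big|\Big]\,,
\end{align}
where $\mathcal R$, $\cD$, $\rho$, and $\rho_0$ are evaluated at $T=0$ and $\mu=\epsilon$.

It remains to average over $\epsilon$, with $\Lambda$ now fixed by the actual $T$, $\mu$, and $b$.
For $k\le\Lambda$ we have $\rho_0\le\rho\le\max(\epsilon,\Lambda)$.
The square bracket is therefore at most a constant times $1+\sqrt{\Lambda/\rho_0}+\epsilon/\Lambda$, and $\langle\epsilon\rangle\lesssim\Lambda$.
If $\Lambda=\sqrt b$, then $\rho_0\ge\Lambda$.
Otherwise $-\partial_\epsilon N_\epsilon\lesssim1/\Lambda$ for $\epsilon<\Lambda/2$, so that $\langle\sqrt{\Lambda/\epsilon}\rangle\lesssim1$.
In either case the average of the bracket is bounded by a numerical constant.
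For $e\le1$ this proves Eq.~(\ref{eq:main}).

\end{document}
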